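\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Intersections of two quadrics without a uniform Coray bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
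For every odd $m\geq 3$ we write down a smooth intersection of two quadrics in $\PP^{m+1}$ which has index $2$, although all of its closed points of degree less than $2m$ have degree divisible by $4$. In every dimension, index $1$ forces a rational point on such a variety. Our examples show that for index $2$ no degree bound holds in every dimension. The obstruction comes from $m$ Galois conjugate symbols on an auxiliary quadric bundle.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The index $\ind(X)$ of a variety $X$ is the greatest common divisor of the degrees of its closed points. How large must these degrees be allowed to become before their greatest common divisor reaches the index? Coray \cite{Coray} showed that a smooth cubic surface of index $1$ over a perfect field has a closed point of degree $1$, $4$ or $10$, and we call a statement of this kind a \emph{Coray bound}. The degrees $10$ and $4$ have since been removed by Voisin \cite{VoisinA} and by Alexeev and Schreieder \cite{AS}. Bounds for other geometrically rational surfaces are given in \cite{CTC,CTdP}. In the opposite direction, Voisin \cite{VoisinB} has shown that there is no Coray bound for quartic threefolds.

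We consider smooth complete intersections of two quadrics $X\subset\PP^n$, where $n\geq4$, over fields of characteristic different from $2$. Linear sections show that $\ind(X)$ divides $4$. We therefore set
\[
\mu(X):=\min\{\deg P : P\in X \text{ a closed point},\ 4\nmid \deg P\},
\]
which is finite exactly when $\ind(X)$ divides $2$. If $\ind(X)=1$, then $\mu(X)=1$ whatever the dimension, by the theorems of Amer, Brumer and Springer \cite{Amer,Brumer,Springer}. This leaves the question of whether $\mu(X)$ is also bounded by an absolute constant when $\ind(X)=2$. We show that it is not.

\begin{theorem}\label{thm:main}
Let $n\geq 4$ and let $m$ be the largest odd integer less than $n$. Let $k$ be a field of characteristic different from $2$ which has a separable extension of degree $m$. Over a purely transcendental extension of $k$ there is a smooth intersection of two quadrics $X\subset\PP^n$ with
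\[
\ind(X)=2\qquad\text{and}\qquad \mu(X)=2m.
\]
\end{theorem}

For even $n$ the equations are
\[
\Tr_{L/k}(cx^2)=u^2,\qquad \Tr_{L/k}(cz^2x^2)=v^2,
\]
where $L=k(z)$ is separable of degree $m$, the variable $x$ runs over $L$, and $c$ is the generic element of $L$. Prime fields have separable extensions of every degree, so we obtain:

\begin{corollary}\label{cor:unbounded}
In each characteristic other than $2$, the invariant $\mu$ is unbounded on smooth intersections of two quadrics of index $2$.
\end{corollary}

This contrasts with the situation over local and global fields. Creutz and Viray proved that $\mu(X)\leq2$ over local fields, and over global function fields when $n\geq5$ \cite[Theorem~1.2]{CV23}. Colliot-Th\'el\`ene \cite{CTretour} proved the same over number fields when $n\geq5$. The first examples with $\ind(X)=2$ and $\mu(X)>2$ are quartic del Pezzo surfaces over $\Q$, also due to Creutz and Viray \cite{CV25}. We know of no earlier example with $6<\mu(X)<\infty$.

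Over number fields, the index is bounded in \cite{CV23} by producing a quadratic point over an extension of odd degree. Proposition~\ref{prop:odd} below shows that, over any field of characteristic different from $2$, this is the only way in which the index can divide $2$. The extension required may be arbitrarily large:

\begin{corollary}\label{cor:odd}
Let $m\geq3$ be odd. There is a smooth intersection of two quadrics in $\PP^{m+1}$ over $\Q(t_1,\dots,t_m)$ which acquires a quadratic point over an extension of degree $m$, and over no extension of smaller odd degree.
\end{corollary}

We prove no general upper bound for $\mu(X)$. In particular, we do not decide whether for $n\geq5$ there is a Coray bound depending on $n$. By Theorem~\ref{thm:main}, any such bound is at least $4\lfloor n/2\rfloor-2$.

The proof of Theorem~\ref{thm:main} has two parts. A valuation argument turns a point of $X$ whose degree is not divisible by $4$ into a point of odd degree on a quadric bundle over $\PP^1$. We then evaluate $m$ symbols in Milnor $K$-theory at that point. Their sum is non-zero and they are Galois conjugate, so all of them are non-zero, and this forces the degree to be at least $m$. The idea of using the generic member of a linear system through a closed point of large degree is taken from Voisin \cite{VoisinB}. Her obstruction comes from differential forms on a degeneration. Our varieties are geometrically rational, and the obstruction comes from the Galois action instead.

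\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects what we need on quadratic forms and symbols.

Section~\ref{sec:pencil} relates the index to quadratic points over extensions of odd degree, and contains the valuation argument.

Section~\ref{sec:even} constructs the examples for even $n$, and Section~\ref{sec:odd} derives those for odd $n$.

Section~\ref{sec:proof} deduces the statements above, and Section~\ref{sec:why} explains the shape of the equations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All fields have characteristic different from $2$. A \textbf{quadratic point} on a variety over $F$ is a point over an extension of $F$ of degree at most $2$. By a \textbf{zero} of a form, or of a pair of forms, we mean a non-trivial common zero. If $w$ is a valuation and $x$ is a vector, then $w(x)$ is the least valuation of a coordinate of $x$.

A point over an extension of degree $d$ lies over a closed point whose degree divides $d$. Hence $\mu(X)$ is also the least integer $d$ with $4\nmid d$ such that $X$ has a point over an extension of degree $d$.

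\subsection{Quadratic forms}
We use the following two theorems; see \cite[\S\S17--18]{EKM} for proofs.

\begin{theorem}[Springer \cite{Springer}]
A quadratic form over $F$ which has a zero over an extension of odd degree has a zero over $F$.
\end{theorem}

\begin{theorem}[Amer \cite{Amer}, Brumer \cite{Brumer}]
A pair of quadratic forms $(Q_1,Q_2)$ has a zero over $F$ if and only if $\lambda Q_1-Q_2$ has a zero over the rational function field $F(\lambda)$.
\end{theorem}

A diagonal intersection $\sum a_ix_i^2=\sum b_ix_i^2=0$ is smooth of codimension $2$ if the vectors $(a_i,b_i)$ are pairwise linearly independent. Every member of the pencil defining a smooth intersection of two quadrics has corank at most $1$. For both facts see \cite[Proposition~2.1]{Reid}.

\subsection{Symbols}
Let $F$ be a field in which $-1$ is a square, and let $\M(F):=K^{\mathrm M}_*(F)/2$ be its Milnor ring modulo $2$. This is a commutative graded $\F_2$-algebra, generated by symbols $\{a\}$ for $a\in F^\times$, with defining relations $\{ab\}=\{a\}+\{b\}$ and $\{a\}\{1-a\}=0$. We have $\{a\}^2=\{a\}\{-1\}=0$. We need the following facts from \cite[\S\S1--2]{Milnor} and \cite[Chapter~7]{GS}.
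\begin{enumerate}
\item[(M1)] If $b_1,\dots,b_j\in F^\times$ have sum $1$, then $\{b_1\}\cdots\{b_j\}=0$.
\item[(M2)] A discrete valuation $w$ with residue field $\kappa$ has a residue map $\partial_w\colon \M(F)\to \M(\kappa)$, with $\partial_w(\{g\}\{u_1\}\cdots\{u_j\})=w(g)\{\bar u_1\}\cdots\{\bar u_j\}$ for units $u_1,\dots,u_j$.
\item[(M3)] The map $\M(F)\to \M(F(T))$ is injective. Its image consists of the elements with zero residue at every closed point of $\mathbb A^1_F$.
\item[(M4)] A finite extension $E/F$ has an $\M(F)$-linear norm map $\M(E)\to \M(F)$, which sends $1$ to $[E:F]$ and $\{g\}$ to $\{N_{E/F}(g)\}$.
\end{enumerate}

For $r\geq2$ and $a_1,\dots,a_r\in F^\times$, put
\[
\omega(a_1,\dots,a_r):=\sum_{i=1}^r\prod_{j\neq i}\{a_j\}=\{a_1a_r\}\cdots\{a_{r-1}a_r\}.
\]
The second equality holds because $\{a_r\}^2=0$.

\begin{lemma}\label{lem:omega}
If $\sum a_ix_i^2$ has a zero over $F$, then $\omega(a_1,\dots,a_r)=0$.
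\end{lemma}

\begin{proof}
As $\omega$ is symmetric, we may assume that the non-zero coordinates of the zero are $x_1,\dots,x_j$ and $x_r$, where $1\leq j<r$. The elements $b_i=-a_ix_i^2/(a_rx_r^2)$ for $i\leq j$ have sum $1$ and satisfy $\{b_i\}=\{a_ia_r\}$. Now apply (M1).
\end{proof}

Let $\bar k$ be algebraically closed and let $\KK=\bar k(c_1,\dots,c_m)$ be the function field of the torus $\Gm^m=\Spec\bar k[c_1^{\pm1},\dots,c_m^{\pm1}]$. Order $\Z^m$ lexicographically, and let
\[
\nu\colon\KK^\times\longrightarrow\Z^m
\]
be the valuation sending a polynomial to the least exponent of a monomial occurring in it. Its residue field is $\bar k$, and $\nu(c_i)$ is the $i$th basis vector $e_i$. For $g\neq0,1$, either one of $\nu(g)$ and $\nu(1-g)$ vanishes or the two are equal. So $\{g\}\mapsto\nu(g)\bmod 2$ defines a ring homomorphism
\[
\nu_*\colon\M(\KK)\longrightarrow{\textstyle\bigwedge^*}(\F_2^m).
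\]
We call an element of $\M(\KK)$ \textbf{unramified} if its residue vanishes at every prime divisor of $\Gm^m$.

\begin{lemma}\label{lem:rigid}
If $\xi\in\M(\KK)$ is unramified and non-zero, then $\nu_*(\xi)\neq0$.
\end{lemma}

\begin{proof}
The products $\prod_{i\in I}\{c_i\}$, for $I\subset\{1,\dots,m\}$, are sent by $\nu_*$ to a basis of the exterior algebra. It therefore suffices to show that every unramified $\xi$ is a sum of such products. We use induction on $m$. For $m=0$ we have $\M(\bar k)=\F_2$.

Let $m\geq1$ and $\KK'=\bar k(c_1,\dots,c_{m-1})$. Let $\xi_1\in\M(\KK')$ be the residue of $\xi$ at $c_m=0$. Then $\xi+\{c_m\}\xi_1$ has no residues on $\mathbb A^1_{\KK'}$, so by (M3) it equals some $\xi_0\in\M(\KK')$. If $D$ is a prime divisor of $\Gm^{m-1}$, the residue of $\xi$ at $D\times\Gm$ is
\[
0=\partial_D(\xi_0)+\{c_m\}\partial_D(\xi_1)\in\M\bigl(\bar k(D)(c_m)\bigr).
\]
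Taking the residue at $c_m=0$ gives $\partial_D(\xi_1)=0$, and then $\partial_D(\xi_0)=0$ by (M3). Thus $\xi_0$ and $\xi_1$ are unramified, and the induction hypothesis applies to both.
\end{proof}

\section{The pencil of quadrics}\label{sec:pencil}

We first describe when the index divides $2$. This statement is not needed for Theorem~\ref{thm:main}, and it may be known to experts.

\begin{proposition}\label{prop:odd}
Let $X\subset\PP^n_F$ be a smooth intersection of two quadrics, with $n\geq4$. Then $\ind(X)$ divides $2$ if and only if $X$ has a quadratic point over an extension of $F$ of odd degree.
\end{proposition}

\begin{proof}
The condition is sufficient because $\ind(X)$ divides $4$. For the converse we may assume that $X(F)=\varnothing$. Then the generic member $Q_\eta$ of the pencil is anisotropic by the Amer--Brumer theorem. By Springer's theorem $X$ has no point of odd degree, so it has a closed point $Z$ with $\deg Z\equiv2\bmod4$.

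Let $\mathcal Q\subset\PP^n\times\PP^1$ be the total space of the pencil. Let $H$ and $\Phi$ be the pullbacks of the hyperplane classes of the two factors, so that $H^n=1$ and $H^{n-1}\Phi=2$ on $\mathcal Q$. The degree map on $\CH_0$ of a smooth quadric of positive dimension is injective, by Swan \cite{Swan} and Karpenko \cite{Karpenko}. Together with Springer's theorem, this shows that $\CH_0(Q_\eta)$ is generated by $H^{n-1}$. The localisation sequence then gives
\[
[Z\times\PP^1]=aH^{n-1}+V\quad\text{in }\CH_1(\mathcal Q),
\]
where $a\in\Z$ and $V$ is supported on closed fibres. Intersecting with $2H-\Phi$ yields $-\deg Z=2(H\cdot V)$, so $H\cdot V$ is odd. Hence there is a closed point of $\PP^1$, with residue field $E$ of odd degree, whose fibre $Q$ contains a curve of odd degree over $E$.

Suppose that $Q$ contains no line over $E$. Its form is then $\varphi$, or $\langle0\rangle\perp\varphi$, or $\langle1,-1\rangle\perp\varphi$, with $\varphi$ anisotropic. In each case $Q$ has an anisotropic hyperplane section over $E(\lambda)$; in the last case take the subform $\langle\lambda\rangle\perp\varphi$. The curve cuts out a zero-cycle of odd degree on this section, which contradicts Springer's theorem. So $Q$ contains a line over $E$. Intersecting it with a second member of the pencil gives a quadratic point of $X_E$.
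\end{proof}

The next lemma treats pencils which split into two blocks, one of which is scaled by a variable.

\begin{lemma}\label{lem:blocks}
Let $q=(q_1,q_2)$ and $r=(r_1,r_2)$ be pairs of quadratic forms over $F$, in disjoint sets of variables $x$ and $y$. Suppose that the system
\[
q_1(x)=s\,r_1(y),\qquad q_2(x)=s\,r_2(y)
\]
has a non-trivial solution over an extension of $F(s)$ of degree $d$, where $4\nmid d$. Then at least one of the following holds:
\begin{enumerate}
\item\label{case:one} $q$ or $r$ has a zero over an extension of $F$ of degree $f$, where $f\leq d$ and $4\nmid f$;
\item\label{case:two} the equation $q_1(x)r_2(y)=q_2(x)r_1(y)$ has a solution with $x\neq0$ and $y\neq0$ over an extension of $F$ of odd degree $f\leq d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ run over the normalised discrete valuations of the given extension above $s=0$, with ramification indices $e_w$ and residue degrees $f_w$. The integral closure of $F[s]$ is finite over $F[s]$, so $d=\sum e_wf_w$. Choose $w$ with $4\nmid e_wf_w$, and let $\kappa$ be its residue field. If $q$ or $r$ has a zero over $\kappa$, then \eqref{case:one} holds.

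Otherwise $w(q(x))=2w(x)$ and $w(r(y))=2w(y)$ for all vectors $x$ and $y$. For the given solution this shows that $x$ and $y$ are both non-zero and that
\[
2w(x)=e_w+2w(y).
\]
Thus $e_w$ is even, so $f_w$ is odd and $f_w\leq d/2$. The solution satisfies $q_1(x)r_2(y)=q_2(x)r_1(y)$, which is homogeneous in $x$ and in $y$ separately. Rescaling so that $w(x)=w(y)=0$ and reducing to $\kappa$ gives \eqref{case:two}.
\end{proof}

\section{Existence for even \texorpdfstring{$n$}{n}}\label{sec:even}

Throughout this section $m\geq3$ is odd, $n=m+1$, and $L=k(z)$ is a separable extension of $k$ of degree $m$.

\subsection{The family of intersections of two quadrics}
Let $\sigma_1,\dots,\sigma_m\colon L\to\bar k$ be the $k$-embeddings and put $z_i=\sigma_i(z)$. Since $m$ is odd we have $k(z^2)=L$. Hence $z_1^2,\dots,z_m^2$ are distinct and non-zero.

Fix a basis $b_1,\dots,b_m$ of $L$ over $k$, and let
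\[
K:=k(t_1,\dots,t_m),\qquad c:=\sum_j t_jb_j\in L\otimes_kK.
\]
Define quadratic forms on the $K$-vector space $L\otimes_kK$ by
\[
q_1(x):=\Tr(cx^2),\qquad q_2(x):=\Tr(cz^2x^2),
\]
and let $X_L\subset\PP^{m+1}_K$ be given by
\begin{equation}\label{eq:X}
q_1(x)=u^2,\qquad q_2(x)=v^2.
\end{equation}

The elements $c_i=\sum_jt_j\sigma_i(b_j)$ are linearly independent linear forms in the $t_j$. So $\bar k(t_1,\dots,t_m)$ is the field $\KK=\bar k(c_1,\dots,c_m)$ of Section~\ref{sec:prelim}. The group $\Aut(\bar k/k)$ acts on $\KK$, fixes $K$, and permutes the pairs $(z_i,c_i)$ transitively. Over $\KK$, in the coordinates $x_i=\sigma_i(x)$, we have
\begin{equation}\label{eq:diag}
q_1=\sum_{i=1}^mc_ix_i^2,\qquad q_2=\sum_{i=1}^mc_iz_i^2x_i^2.
\end{equation}
The vectors $(1,z_i^2)$, $(1,0)$ and $(0,1)$ are pairwise linearly independent, so $X_L$ is smooth.

\begin{lemma}\label{lem:point}
The variety $X_L$ has a quadratic point over $K(z_1)$, which has degree $m$ over $K$. In particular $\mu(X_L)\leq2m$.
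\end{lemma}

\begin{proof}
The idempotent $x$ with coordinates $(1,0,\dots,0)$ is defined over $K(z_1)$, and so is $c_1$. Take this $x$ together with $u=\sqrt{c_1}$ and $v=z_1\sqrt{c_1}$.
\end{proof}

\begin{lemma}\label{lem:four}
If $(q_1,q_2)$ has a zero over a finite extension $E/K$, then $4$ divides $[E:K]$.
\end{lemma}

\begin{proof}
Suppose that $4\nmid[E:K]$. Embed $\KK$ in $\widehat\KK=\bar k(\!(c_m)\!)\cdots(\!(c_1)\!)$, whose natural valuation of rank $m$ extends $\nu$. Some local factor of $E\otimes_K\widehat\KK$ has dimension not divisible by $4$. Its residue field $E'$ is an extension of $\widehat\KK$ of degree not divisible by $4$, over which the forms \eqref{eq:diag} have a zero $x$. The valuation $\nu$ extends uniquely to $E'$, with residue field $\bar k$ and some value group $\Gamma$. Applying $m$ times the degree formula for complete discretely valued fields gives $[\Gamma:\Z^m]=[E':\widehat\KK]$.

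Let $J$ be the set of indices $i$ for which $\nu(c_ix_i^2)$ is minimal. Dividing both equations by one of these terms and reducing, we obtain $\tau_i\in\bar k^\times$ with
\[
\sum_{i\in J}\tau_i=\sum_{i\in J}\tau_iz_i^2=0.
\]
Since the $z_i^2$ are distinct, $J$ contains three distinct indices $i,j,l$. Then $\Gamma$ contains
\[
\tfrac12(e_i-e_j)=\nu(x_j/x_i)\qquad\text{and}\qquad\tfrac12(e_i-e_l)=\nu(x_l/x_i).
\]
These generate a subgroup of order $4$ in $\Gamma/\Z^m$, a contradiction.
\end{proof}

\subsection{The obstruction on the quadric bundle}
Let $Y\subset\PP^{m-1}_K\times\PP^1_K$ be the quadric bundle
\[
Y:\quad v^2q_1(x)=u^2q_2(x).
\]

\begin{proposition}\label{prop:key}
If $Y$ has a point over an extension $E/K$ of odd degree, then $[E:K]\geq m$.
\end{proposition}

\begin{proof}
In $\M(\KK)$, put
\[
\Omega:=\omega(c_1,\dots,c_m),\qquad\Omega_i:=\omega(c_1,\dots,\widehat{c_i},\dots,c_m).
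\]
We have $\Omega\neq0$, since $\nu_*(\Omega)\neq0$. So $q_1$ is anisotropic over $K$ by Lemma~\ref{lem:omega}, and hence over $E$ by Springer's theorem. The given point therefore has $u\neq0$, and we may take $u=1$.

Let $P\in K[T]$ be the monic minimal polynomial of $v$. Its degree $d$ divides $[E:K]$, so $d$ is odd, and it suffices to prove that $d\geq m$. If $P(z_i)=0$ or $P(-z_i)=0$ for some $i$, then $d=[K(z_i):K]=m$. We may thus assume that
\[
G_i:=P(z_i)P(-z_i)\in\KK^\times\qquad(1\leq i\leq m),
\]
and we define
\[
\xi_i:=\{G_i\}\,\Omega_i\in\M(\KK).
\]

Write $P=\prod_lP_l$ as a product of monic irreducible polynomials over $\KK$, with repetitions allowed. Let $E_l=\KK[T]/(P_l)$, let $v_l\in E_l$ be the class of $T$, and put $g_{il}=v_l^2-z_i^2\in E_l^\times$. Then
\begin{equation}\label{eq:norm}
G_i=\prod_lN_{E_l/\KK}(g_{il}).
\end{equation}
By Springer's theorem, $v^2q_1-q_2$ already has a zero over $K(v)$. This field embeds in $E_l$ by $v\mapsto v_l$. Therefore, for every $l$,
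\begin{equation}\label{eq:iso}
\sum_{i=1}^mc_i\,g_{il}\,x_i^2\quad\text{has a zero over }E_l.
\end{equation}

\emph{Step 1: we have $\xi_1+\dots+\xi_m=\Omega$.}
For distinct $\alpha,\beta\in\{\pm z_1,\dots,\pm z_m\}$, the elements $(v_l-\alpha)/(\beta-\alpha)$ and $(v_l-\beta)/(\alpha-\beta)$ are non-zero and have sum $1$. Every element of $\bar k$ is a square, so $\{v_l-\alpha\}\{v_l-\beta\}=0$. This also holds for $\alpha=\beta$. Hence $\{g_{il}\}\{g_{jl}\}=0$ for all $i$ and $j$. By \eqref{eq:iso} and Lemma~\ref{lem:omega}, expanding the definition of $\omega$ gives
\[
0=\omega(c_1g_{1l},\dots,c_mg_{ml})=\Omega+\sum_{i=1}^m\{g_{il}\}\,\Omega_i\quad\text{in }\M(E_l).
\]
Apply the norm (M4) and sum over $l$. By \eqref{eq:norm} we obtain $d\,\Omega=\sum_i\xi_i$, and $d$ is odd.

\emph{Step 2: each $\xi_i$ is unramified.}
Let $D$ be a prime divisor of $\Gm^m$. All the $c_j$ are units at $D$, so by (M2)
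\[
\partial_D(\xi_i)=\ord_D(G_i)\cdot\omega(\bar c_j:j\neq i).
\]
Suppose that $\ord_D(G_i)$ is odd. By \eqref{eq:norm} we have $\ord_D(G_i)=\sum_l\sum_wf_w\,w(g_{il})$, where $w$ runs over the normalised discrete valuations of $E_l$ above $D$ and $f_w$ is the residue degree. Choose $l$ and $w$ such that $f_w$ and $w(g_{il})$ are both odd.

If $w(v_l)<0$, then $w(g_{il})=2w(v_l)$ would be even. So $w(v_l)\geq0$ and $w(g_{il})>0$. For $j\neq i$, the element $g_{jl}$ is then a unit whose residue is the square $z_i^2-z_j^2\in\bar k^\times$.

Take a zero $x$ as in \eqref{eq:iso}. The coordinates $x_j$ with $j\neq i$ do not all vanish. If $\sum_{j\neq i}\bar c_jx_j^2$ were anisotropic over the residue field of $w$, then $\sum_{j\neq i}c_jg_{jl}x_j^2$ would be non-zero of even valuation. But this sum equals $-c_ig_{il}x_i^2$, which is zero or has odd valuation. So $\sum_{j\neq i}\bar c_jx_j^2$ has a zero over the residue field of $w$. As $f_w$ is odd, it has a zero over $\bar k(D)$, and Lemma~\ref{lem:omega} gives $\partial_D(\xi_i)=0$.

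\emph{Step 3: we have $\nu(G_i)\notin2\Z^m$ for every $i$.}
By Step 1, some $\xi_i$ is non-zero. The coefficients of $P$ lie in $K$, so $\Aut(\bar k/k)$ permutes $\xi_1,\dots,\xi_m$ transitively. Hence every $\xi_i$ is non-zero. By Step 2 and Lemma~\ref{lem:rigid},
\[
0\neq\nu_*(\xi_i)=\bigl(\nu(G_i)\bmod2\bigr)\wedge\nu_*(\Omega_i).
\]

\emph{Step 4: we have $d\geq m$.}
Let $\gamma$ be a non-zero coefficient of $P$ for which $\nu(\gamma)$ is least. Then $P/\gamma$ reduces to a non-zero polynomial $\bar P\in\bar k[T]$ of degree at most $d$. If $\bar P(z_i)\bar P(-z_i)\neq0$, then $\nu(G_i)=2\nu(\gamma)$, contrary to Step 3. So $\bar P$ has a root in each of the $m$ disjoint sets $\{z_i,-z_i\}$, and $d\geq m$.
\end{proof}

\subsection{The degrees of points on \texorpdfstring{$X_L$}{X}}

\begin{proposition}\label{prop:even}
We have $\mu(X_L)=2m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:point} we only need the lower bound. Suppose that $X_L$ has a point over an extension $E/K$ of degree $d$, where $4\nmid d$.

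Embed $K$ in $K(s)$ over $k$ by $t_j\mapsto t_j/s$. The field $K(s)$ is purely transcendental over the image, so the base change of $E$ along this embedding is a field of degree $d$ over $K(s)$. The forms $q_1$ and $q_2$ are linear in the $t_j$, so the base change of \eqref{eq:X} is
\[
q_1(x)=s\,u^2,\qquad q_2(x)=s\,v^2.
\]
Apply Lemma~\ref{lem:blocks} with $F=K$ and $r=(u^2,v^2)$. The pair $r$ has no zero over any field, so case \eqref{case:one} is excluded by Lemma~\ref{lem:four}. Hence $Y$ has a point over an extension of odd degree $f\leq d/2$. Proposition~\ref{prop:key} gives $d\geq2f\geq2m$.
\end{proof}

\section{Existence for odd \texorpdfstring{$n$}{n}}\label{sec:odd}

Keep the notation of Section~\ref{sec:even}, but now let $n=m+2$. Write $Q_1=q_1(x)-u^2$ and $Q_2=q_2(x)-v^2$ for the forms defining $X_L$. Over the rational function field $K(\lambda,s)$, let $X_L'\subset\PP^{m+2}$ be given by
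\[
Q_1=s\,y^2,\qquad Q_2=s\lambda\,y^2,
\]
where $y$ is one new coordinate. The vector $(1,\lambda)$ is not proportional to any vector over $\bar k$, so $X'_L$ is smooth.

\begin{proposition}\label{prop:oddn}
We have $\mu(X'_L)=2m$.
\end{proposition}

\begin{proof}
The section $y=0$ is a base change of $X_L$, so $\mu(X_L')\leq2m$ by Lemma~\ref{lem:point}. Suppose that $X'_L$ has a point over an extension of degree $d$, where $4\nmid d$. Apply Lemma~\ref{lem:blocks} over $F=K(\lambda)$ to the pairs $(Q_1,Q_2)$ and $(y^2,\lambda y^2)$.

In case \eqref{case:two}, the form $\lambda Q_1-Q_2$ has a zero over an extension of $K(\lambda)$ of odd degree. The theorems of Springer and Amer--Brumer then give $X_L(K)\neq\varnothing$, contradicting Proposition~\ref{prop:even}.

So case \eqref{case:one} holds. The pair $(y^2,\lambda y^2)$ has no zero, so $X_L$ has a point over an extension of $K(\lambda)$ of degree $f\leq d$ with $4\nmid f$. Proposition~\ref{prop:even}, applied to the extension $L(\lambda)/k(\lambda)$, gives $f\geq2m$.
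\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a separable extension $L=k(z)$ of degree $m$. Let $X=X_L$ if $n$ is even, and let $X=X_L'$ if $n$ is odd. By Propositions~\ref{prop:even} and~\ref{prop:oddn} we have $\mu(X)=2m$. Since $2m\equiv2\bmod4$, the index of $X$ divides $2$. If it were $1$, then $X$ would have a point of odd degree, hence a rational point by the theorems of Springer and Amer--Brumer. This would give $\mu(X)=1$. Therefore $\ind(X)=2$.
\end{proof}

Corollary~\ref{cor:unbounded} follows by taking $k$ to be the prime field.

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Take $X_L$ for a number field $L$ of degree $m$. By Lemma~\ref{lem:point} it has a quadratic point over an extension of degree $m$. A quadratic point over an extension of odd degree $d$ gives $\mu(X_L)\leq2d$, so $d\geq m$ by Proposition~\ref{prop:even}.
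\end{proof}

\section{Why this family}\label{sec:why}

Three features of \eqref{eq:X} are used. First, $c$ is generic. The bundle $Y$ is the generic member of the linear system
\[
\sum_{i=1}^mc_i\,(v^2-z_i^2u^2)\,x_i^2=0,
\]
whose base points are the vertices of the $2m$ degenerate fibres. These give points of degree $m$, and the proof of Proposition~\ref{prop:key} shows that any point of odd degree must specialise to at least $m$ of those fibres.

Second, $L$ is a field. If it were the split algebra $k^m$, then Steps 1 and 2 would still hold, but they would only show that one of the symbols $\xi_i$ is non-zero. Indeed, the vertices would then be rational points.

Third, the pencil spanned by $q_1$ and $q_2$ is pulled back along the double cover $(u:v)\mapsto(u^2:v^2)$. The total space of a pencil always has rational points. After the pullback, $v^2-z_i^2$ has even valuation wherever $v$ has a pole, and this is what makes $\xi_i$ unramified.

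Finally, no other pair $(q_1,q_2)$ in $m$ variables improves Proposition~\ref{prop:key}. This follows from the method of Springer's proof; compare \cite{CTC} for conic bundles. Suppose that the least odd degree of a point on $v^2q_1=u^2q_2$ is $d>m$. Then $q_1$ is anisotropic. By Springer's theorem and the minimality of $d$, such a point has $u=1$ and residue field $K[T]/(P)$, where $P$ is the minimal polynomial of $v$.

As $m(d-1)>(m-1)d$, linear algebra gives a non-zero $x\in K[T]^m$ of degree at most $d-2$ whose reduction modulo $P$ is proportional to the first coordinate vector of that point. Dividing by a common factor, we may take the entries of $x$ to be coprime. The polynomial $T^2q_1(x)-q_2(x)$ is divisible by $P$ and has even degree at most $2d-2$. The quotient has odd degree at most $d-2$. Reducing $x$ modulo one of its irreducible factors of odd degree gives a point of odd degree less than $d$, a contradiction.

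\end{document}
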